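\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\br}[1]{[\![#1]\!]}

\title{Finiteness theorems for Khovanov homology and quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Infinitely many knots can have the same Khovanov homology. We show that this cannot happen once the number of negative crossings is bounded: the crossing number of any link is bounded by an explicit function of its Khovanov homology and the number of negative crossings in any one of its diagrams. It follows that Khovanov homology is finite-to-one on semi-adequate links and on non-split links of Turaev genus one. This proves, for both classes, Greene's conjecture that only finitely many quasi-alternating links have a given determinant. The proof combines a stabilization argument for several twist regions at once with a detection theorem for annular Khovanov homology.
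\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quasi-alternating links were defined by Ozsv\'ath and Szab\'o \cite{OS-branched}, and they share many homological properties with non-split alternating links. It is much less clear whether they share the finiteness properties of alternating links. Greene \cite{Greene} conjectured that there are only finitely many quasi-alternating links of each determinant. Lidman and Sivek \cite{LS}, extending work of Greene and Teragaito, confirmed this for determinant at most $7$ by classifying these links.

The determinant of a quasi-alternating link determines its Khovanov homology up to finitely many choices (Proposition~\ref{prop:qa}). One is thus led to ask when Khovanov homology determines a link up to finitely many choices. It does so for alternating links \cite{Kauffman,Murasugi,Thistlethwaite}, and more generally for adequate links \cite{LT}, because a diagram of such a link controls both ends of the homology \cite{Kh-patterns}. It does not do so in general: Greene and Watson \cite{GW} found infinitely many homologically thin knots with the same Khovanov homology. Our main result says that control of one end is enough.

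\begin{theorem}\label{thm:finite}
Fix a bigraded vector space $V$ and an integer $k\geq 0$. Only finitely many oriented links $L\subset S^3$ satisfy $\Kh(L)\cong V$ and have a diagram with at most $k$ negative crossings.
\end{theorem}

In many cases the number of negative crossings can itself be read from Khovanov homology, and then no hypothesis on it is needed.

\begin{corollary}\label{cor:classes}
Only finitely many semi-adequate links have a given Khovanov homology. The same holds for non-split links of Turaev genus one, and in particular for non-split almost alternating links.
\end{corollary}

Semi-adequate links include all positive links, Montesinos links, closed $3$-braids, and knots with at most ten crossings \cite{LT,Stoimenow-coeff}. For quasi-alternating links we obtain the following.

\begin{theorem}\label{thm:qa}
For all $\Delta$ and $k$, only finitely many quasi-alternating links of determinant $\Delta$ are semi-adequate, have Turaev genus one, or have an oriented diagram with at most $k$ negative crossings.
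\end{theorem}

We do not prove Greene's conjecture in full. Theorem~\ref{thm:qa} shows that it is equivalent to a one-sided statement: that every quasi-alternating link has an oriented diagram whose number of negative crossings is bounded in terms of the determinant.

All of these results come from an explicit inequality. Write $i_{\min}(L)$ and $i_{\max}(L)$ for the extreme homological gradings of $\Kh(L)$, and $j_{\min}(L)$ for its least quantum grading.

\begin{theorem}\label{thm:bound}
Let $L$ be a non-split oriented link having a diagram with at most $k$ negative crossings, and set
\[ h=i_{\max}(L)+k, \qquad b=j_{\min}(L)+3k+1. \]
Then the crossing number of $L$ is at most $8^{b}(h+9b+2)$.
\end{theorem}

The proof has three steps. First, the quantum grading bounds the number of twist regions in a reduced diagram, so a diagram with many crossings must have some very long twist regions. This step is elementary, and is in the spirit of Stoimenow's work on diagrams of bounded canonical genus \cite{Stoimenow-genus}. Second, we compare each long twist region with an infinite one. We show that the error terms coming from different regions cannot cancel, so a bound on the homological grading forces all of them to vanish. Third, we show that this vanishing has a geometric cause: a full twist can be deleted from a long region without changing the link.

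The complexes for infinite twists are due to Rozansky \cite{Rozansky} and Cooper--Krushkal \cite{CK}, and our explicit bounds use the periodicity of these complexes studied by Hogancamp \cite{Hogancamp}. The closest earlier results concern a single twist region. Wang \cite{Wang} showed that Khovanov homology distinguishes the knots obtained by twisting a nontrivial band sum, and Kotelskiy, Lidman, Moore, Watson, and Zibrowius \cite{KLMWZ} proved an asymptotic form of the generalized cosmetic crossing conjecture. Our third step is a version of the split tangle detection theorem in \cite{KLMWZ}, and it rests on work of Xie and Zhang \cite{Xie,XZ}. The main new point is the second step, which treats many regions of unrelated lengths simultaneously.

The examples of \cite{GW} show that $k$ cannot be omitted from Theorem~\ref{thm:finite}. Moreover, the theorem fails for knot Floer homology: Hedden and Watson \cite{HW} produce infinitely many knots with the same knot Floer homology by adding full twists to a band, and the new crossings can be taken to be positive.

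\begin{remark}
Khovanov homology is unreduced and has coefficients in $\F=\Z/2\Z$ unless stated otherwise. Diagrams are drawn on $S^2$. For a complex $C$, we define $C[r]$ by $C[r]^i=C^{i-r}$.
\end{remark}

\subsection*{Outline}
Section~\ref{sec:background} fixes notation and derives the other results above from Theorem~\ref{thm:bound}. Section~\ref{sec:long} proves the vanishing theorem for long twist regions, and Section~\ref{sec:detect} draws its geometric consequence. We prove Theorem~\ref{thm:bound} in Section~\ref{sec:proof}.

\section{Khovanov homology, negative crossings, and quasi-alternating links}\label{sec:background}

Let $D$ be a diagram of an oriented link $L$, with $n_+$ positive and $n_-$ negative crossings, and put $n=n_++n_-$. Let $H^r(D)$ be the homology of the cube of resolutions \cite{Kh}, graded so that a resolution with $r$ $1$-smoothings lies in degree $r$. Then
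\begin{equation}\label{eq:shift}
\Kh^{i}(L)=H^{i+n_-}(D).
\end{equation}

The \emph{state graph} $G(D)$ has a vertex for each of the $s$ circles in the all-$0$ resolution, and an edge for each crossing. A resolution with $r$ $1$-smoothings has at most $s+r$ circles, so each of its generators has quantum grading at least $-(s+r)+r+n_+-2n_-=n-s-3n_-$. If $D$ is connected, this gives
\begin{equation}\label{eq:betti}
0\leq b_1(G(D))=n-s+1\leq j_{\min}(L)+3n_-+1.
\end{equation}
We also recall that $\Kh^0(L)$ has dimension at least two \cite{Lee}, that $\Kh$ of a split union is the tensor product of $\Kh$ of the pieces, and that mirroring negates both gradings.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Write $L$ as a split union of non-split links $L_1,\dots,L_p$. Then $2^p\leq\dim V$, and each $L_q$ has a diagram with at most $k$ negative crossings. Both $i_{\max}$ and $j_{\min}$ add under split union. Since $i_{\max}(L_q)\geq0$ and $j_{\min}(L_q)\geq-3k-1$ by \eqref{eq:betti}, each of these numbers is bounded above in terms of $V$ and $k$. Theorem~\ref{thm:bound} now bounds the crossing number of each $L_q$.
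\end{proof}

\subsection{Semi-adequate links and links of Turaev genus one}

A diagram $D$ is \emph{$A$-adequate} if $G(D)$ has no loop edges, and a link is \emph{semi-adequate} if it or its mirror has such a diagram. For links of Turaev genus one we use the following result, which builds on Kim's classification of their diagrams \cite{Kim}.

\begin{theorem}[Dasbach--Lowrance \cite{DL1,DL2}]\label{thm:dl}
Let $L$ be a non-split link of Turaev genus one. Then $L$ or its mirror has a diagram $D$ which either is $A$-adequate, or is almost alternating and satisfies $H^1(D)\neq0$.
\end{theorem}

The diagrams in the second case are called $A$-almost alternating in \cite{DL2}, where it is shown that their integral Khovanov homology in the least quantum grading is a single copy of $\Z$.

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
If $D$ is $A$-adequate, then every edge of the cube leaving the all-$0$ resolution is a merge. The generator labeling every circle by $x\in\F[x]/(x^2)$ is therefore a cycle, and $H^0(D)\neq0$. So in all cases, after possibly mirroring, $L$ has a diagram with $H^r(D)\neq0$ for some $r\leq1$. By \eqref{eq:shift}, this diagram has at most $1-i_{\min}(L)$ negative crossings, and we apply Theorem~\ref{thm:finite}.
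\end{proof}

\subsection{The Khovanov homology of quasi-alternating links}

The quasi-alternating links form the smallest set which contains the unknot and which contains $L$ whenever it contains the two resolutions $L_0,L_1$ of some crossing of $L$ and $\det(L)=\det(L_0)+\det(L_1)$. The next proposition is a consequence of known results; we include a proof for completeness.

\begin{proposition}\label{prop:qa}
Let $L$ be an oriented quasi-alternating link of determinant $\Delta$. Then $\dim\Kh(L)=2\Delta$, and if $\Kh^{i,j}(L)\neq0$ then $|j-2i|\leq\Delta$ and $|i|\leq\Delta^2+\Delta$.
\end{proposition}

\begin{proof}
We first show by induction that every correction term of the branched double cover $\Sigma(L)$ is at least $-(\Delta-1)/4$; compare \cite{GW}. This is clear for the unknot. Otherwise, for one of the two quasi-alternating resolutions $L'$, of determinant $\Delta'$, there is a negative definite $2$-handle cobordism $W$ from $\Sigma(L')$ to $\Sigma(L)$; see \cite[Section~2.2]{LS}. The core of the handle has rational self-intersection $-\Delta/\Delta'$. Every $\mathrm{Spin}^c$ structure $\mathfrak t$ on $\Sigma(L)$ extends over $W$, and by adding a multiple of the Poincar\'e dual of the core we can arrange that the extension has $c_1^2\geq-\Delta/\Delta'$. The inequality for negative definite cobordisms \cite[Section~9]{OS-graded} gives
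\[ 4d(\Sigma(L),\mathfrak t)\geq-(\Delta'-1)+1-\frac{\Delta}{\Delta'}\geq-(\Delta-1). \]
Applying this to the mirror as well, we have $|4d(\Sigma(L),\mathfrak t)|\leq\Delta-1$.

Lisca and Owens \cite{LO} proved that $\sigma(L)=-4d(\Sigma(L),\mathfrak t)$ for the spin structure $\mathfrak t$ determined by the orientation of $L$, so $|\sigma(L)|\leq\Delta-1$. By Manolescu and Ozsv\'ath \cite{MO}, $\Kh(L)$ has dimension $2\Delta$ and is supported on the diagonals $j-2i=-\sigma(L)\pm1$. Hence $|j-2i|\leq\Delta$.

We bound $i$ by a second induction. Let $L_o$ be the oriented resolution of a quasi-alternating crossing, and let $L_u$ be the other resolution, oriented arbitrarily. By the skein exact sequence, there is an integer $c$ such that if $\Kh^{i,j}(L)\neq0$ then
\[ \Kh^{i,j\pm1}(L_o)\neq0 \quad\text{or}\quad \Kh^{i-c,\,j-3c\pm1}(L_u)\neq0. \]
In the first case we are done. In the second, the bounds on $j-2i$ for $L$ and $L_u$ give $|c|\leq2\Delta$, so $|i|\leq(\Delta-1)^2+(\Delta-1)+2\Delta=\Delta^2+\Delta$.
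\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qa}]
By Proposition~\ref{prop:qa}, only finitely many bigraded vector spaces arise from oriented quasi-alternating links of determinant $\Delta$. These links are non-split, so Theorem~\ref{thm:finite} and Corollary~\ref{cor:classes} apply.
\end{proof}

It remains to prove Theorem~\ref{thm:bound}.

\section{Diagrams with several long twist regions}\label{sec:long}

We use Bar-Natan's category of dotted cobordisms over $\F$ \cite[Section~11.2]{BN}, and we ignore quantum gradings from now on. A tangle diagram $U$ has a complex $\br{U}$ in this category, with the all-$0$ resolution in degree zero. Gluing tangles corresponds to a tensor product of complexes, which preserves homotopy equivalences and degreewise split short exact sequences. All of our complexes vanish in negative degrees and are finite in each degree, so these statements apply to them even when they are infinite.

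\subsection{The complex of a twist region}

Let $\one$ and $e$ be the two crossingless $(2,2)$-tangles without closed components: $\one$ consists of two vertical strands, and $e$ of a cup and a cap. Let $S:e\to\one$ and $S':\one\to e$ be the saddles, and let $X:e\to e$ be the sum of a dot on the cup and a dot on the cap. Then
\begin{equation}\label{eq:relations}
S'S=X,\qquad SX=0,\qquad XS'=0,\qquad X^2=0.
\end{equation}

Let $\tau$ be the one-crossing tangle whose $0$-smoothing is $e$. By a \emph{twist region of length $\ell$} we mean a copy of the vertical stack $\tau^\ell$; the mirror of $\tau^\ell$ is not allowed. The standard simplification of its complex (see \cite[Section~6.2]{Kh} and \cite{CK}) is
\[ \br{\tau^\ell}\simeq T_\ell=\big(e\xrightarrow{X}e\xrightarrow{X}\cdots\xrightarrow{X}e\xrightarrow{S}\one\big), \]
with $e$ in degrees $0,\dots,\ell-1$ and $\one$ in degree $\ell$. We will also use the complexes
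\begin{align*}
E&=\big(e\xrightarrow{X}e\xrightarrow{X}e\xrightarrow{X}\cdots\big),\\
P&=\big(\one\xrightarrow{S'}e\xrightarrow{X}e\xrightarrow{X}\cdots\big),\\
K&=\big(\one\xrightarrow{S'}e\xrightarrow{X}e\xrightarrow{S}\one\big),
\end{align*}
each beginning in degree zero. Here $P$ is the second Cooper--Krushkal projector \cite{CK}, and $K$ appears in \cite{Hogancamp}.

\begin{lemma}\label{lem:sequences}
There are complexes $\widetilde T_\ell\simeq T_\ell$ and $\widetilde K\simeq K$ and degreewise split short exact sequences
\begin{align}
&0\to P[\ell]\to\widetilde T_\ell\to E\to0,\label{eq:T}\\
&0\to P[3]\to\widetilde K\to P\to0,\label{eq:K}\\
&0\to E[1]\to E\to e\to0.\label{eq:E}
\end{align}
\end{lemma}

\begin{proof}
Let $\widetilde T_\ell=E\oplus P[\ell]$, and add to the differential the components
\[ S:E^{\ell-1}\to P[\ell]^{\ell},\qquad \mathrm{id}:E^i\to P[\ell]^{i+1}\quad(i\geq\ell). \]
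This is a complex by \eqref{eq:relations}. Map $T_\ell$ to it by the identity in degrees below $\ell$ and by $(S',\mathrm{id}):\one\to e\oplus\one$ in degree $\ell$. This is a degreewise split injective chain map. Its cokernel is a cone of the identity of a shift of $E$, hence contractible, so the map is a homotopy equivalence. The same construction, with $P$ in place of $E$ and $\ell=3$, gives \eqref{eq:K}. Finally, \eqref{eq:E} comes from the subcomplex of $E$ in positive degrees.
\end{proof}

\subsection{A vanishing theorem}

Fix a link diagram $D$ together with $m\geq1$ twist regions lying in disjoint disks, of lengths $\ell_1,\dots,\ell_m$. Let $a$ be the number of crossings outside these disks. Given complexes $Z_1,\dots,Z_m$ of $(2,2)$-tangles, let $C(Z_1,\dots,Z_m)$ be the complex of vector spaces obtained by inserting $Z_p$ in the $p$th disk and applying the Khovanov TQFT. For $I\subset\{1,\dots,m\}$, let $C_I$ be the result of inserting $P$ for $p\in I$ and $E$ for $p\notin I$.

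\begin{theorem}\label{thm:vanishing}
Suppose that $H^r(D)=0$ for all $r>h$, where $h\geq0$, and that
\begin{equation}\label{eq:long}
\ell_p\geq a+h+3m+3\qquad\text{for } p=1,\dots,m.
\end{equation}
Then $C_I$ is acyclic for every nonempty $I$. Consequently $C(P,T_{\ell_2},\dots,T_{\ell_m})$ is acyclic.
\end{theorem}

We first show that the infinite complexes $C_I$ are controlled by their behavior in low degrees.

\begin{lemma}\label{lem:tail}
If $H^r(C_\emptyset)=0$ for some $r\geq a$, then $H^i(C_\emptyset)=0$ for all $i\geq r$.
\end{lemma}

\begin{proof}
Let $A_p$ be the complex with $e$ in the first $p$ disks and $E$ in the others. By \eqref{eq:E} there are exact sequences
\[ H^r(A_p)\to H^r(A_{p+1})\to H^r(A_p)\to H^{r+1}(A_p)\to H^{r+1}(A_{p+1}). \]
Starting from $A_0=C_\emptyset$, we find that $H^r(A_p)=0$ for all $p$, and hence that $H^{r+1}(A_0)$ injects into $H^{r+1}(A_m)$. The latter group vanishes, since $A_m$ is supported in degrees at most $a$. The lemma follows by induction.
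\end{proof}

\begin{lemma}\label{lem:low}
If $H^i(C_I)=0$ for all $i\leq a+3m$, then $C_I$ is acyclic.
\end{lemma}

\begin{proof}
One disk at a time, replace each $E$ by $e$ and each $P$ by $K$. If one such step changes a complex $A$ to $A'$, then \eqref{eq:E} or \eqref{eq:K} gives an exact sequence
\begin{gather*}
\cdots\to H^{i-1}(A)\to H^i(A)\to H^i(A')\to H^i(A)\to H^{i+1}(A)\to\cdots
\intertext{or}
\cdots\to H^{i-3}(A)\to H^i(A')\to H^i(A)\to H^{i-2}(A)\to\cdots
\end{gather*}
respectively. In either case, if $H^i(A)=0$ for all $i\leq a+3m$, then the same is true of $A'$. The complex obtained after all $m$ steps is supported in degrees at most $a+3m$, so it is acyclic.

Now reverse the steps. If $A'$ is acyclic, then the same sequences show that $H^*(A)$ is periodic with period $1$ or $2$. Since $A$ vanishes in negative degrees, it is acyclic too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
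Let $C=C(\widetilde T_{\ell_1},\dots,\widetilde T_{\ell_m})$, so that $H^*(C)\cong H^*(D)$. Put $\ell=\min_p\ell_p$ and $\ell_I=\sum_{p\in I}\ell_p$. By \eqref{eq:T}, as a graded vector space we have
\[ C=\bigoplus_I C_I[\ell_I]. \]
The differential sends the summand indexed by $I$ into those indexed by $J\supseteq I$, and its component preserving $I$ is the differential of $C_I$.

The kernel of the projection $C\to C_\emptyset$ is supported in degrees at least $\ell$. Therefore $H^{\ell-2}(C_\emptyset)\cong H^{\ell-2}(C)$, which is zero because $\ell-2>h$. Since $\ell-2\geq a$, Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:empty}
H^i(C_\emptyset)=0\qquad\text{for all } i\geq\ell-2.
\end{equation}

Suppose that some $C_I$ with $I\neq\emptyset$ is not acyclic, and choose $I$ minimal under inclusion among such nonempty sets. By Lemma~\ref{lem:low}, there is a cycle $z\in C_I$ of degree $c\leq a+3m$ which is nonzero in homology. View $z$ as an element of $C$, of degree $r=c+\ell_I$. We claim that it represents a nonzero class in $H^r(C)$.

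The differential of $z$ lies in the summands indexed by $J\supsetneq I$. These are supported in degrees at least $\ell_I+\ell$, which exceeds $r+1$ by \eqref{eq:long}. So $z$ is a cycle in $C$.

To see that it is not a boundary, let $Q$ be the quotient of $C$ by the subcomplex formed by the summands with $J\not\subseteq I$. Then $C_I[\ell_I]$ is a subcomplex of $Q$, and the quotient $Q'=Q/C_I[\ell_I]$ has a finite filtration with pieces $C_J[\ell_J]$ for $J\subsetneq I$. By minimality of $I$, all of these pieces other than $C_\emptyset$ are acyclic. Since $r-1\geq\ell-1$, equation \eqref{eq:empty} gives $H^{r-1}(Q')=0$. Hence
\[ H^r(C_I[\ell_I])\to H^r(Q) \]
is injective. Thus the image of $z$ in $Q$ is not a boundary, which proves the claim.

But $r\geq\ell>h$, so the claim contradicts the hypothesis on $H^*(D)$. Therefore $C_I$ is acyclic for all $I\neq\emptyset$. For the last assertion, $C(P,\widetilde T_{\ell_2},\dots,\widetilde T_{\ell_m})$ has a finite filtration whose pieces are shifts of the $C_I$ with $1\in I$.
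\end{proof}

\begin{remark}
It is essential that all of the regions twist in the same direction. This is what places the summands with $J\supsetneq I$ in much higher degrees than $z$.
\end{remark}

\section{Twist regions which do not change the link}\label{sec:detect}

Let $U$ be a $(2,2)$-tangle diagram, possibly with closed components. Joining its top to its bottom as for a braid produces a link $\widehat U$ in a standard solid torus $N\subset S^3$. For a complex $Z$ of $(2,2)$-tangles, write $\cl(Z)$ for the complex of vector spaces obtained by closing up in this way and applying the Khovanov TQFT. We write $\otimes$ for vertical stacking.

\begin{proposition}\label{prop:detect}
If $\cl(\br U\otimes P)$ is acyclic, then $\widehat U$ lies in a $3$-ball in $N$. In particular, the closures of $U\tau^\ell$ and $U\tau^{\ell+2}$ are isotopic in $S^3$ for every $\ell\geq0$, compatibly with any orientation.
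\end{proposition}

We will use annular Khovanov homology \cite{APS}. A generator of the Khovanov complex of a diagram in an annulus has an \emph{annular grading}: the number of essential circles labeled $1$ minus the number labeled $x$. Dotted cobordisms do not increase this grading, and $\AKh$ is the homology of the associated graded complex. Exchanging $1$ and $x$ on all essential circles commutes with the associated graded differential, so $\AKh$ has the same dimension in opposite annular gradings.

\begin{theorem}[Xie--Zhang \cite{Xie,XZ}]\label{thm:xz}
If $L$ is a link in a solid torus and $\AKh(L;\mathbb C)$ is supported in annular grading zero, then $L$ is contained in a $3$-ball in the solid torus.
\end{theorem}

This is the combination of Xie's spectral sequence from $\AKh$ to annular instanton homology with Xie and Zhang's detection theorem for the latter.

\begin{proof}[Proof of Proposition~\ref{prop:detect}]
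We first show that $Z=\br U\otimes P$ is contractible. The complex $P\otimes e$ is contractible \cite{CK}. Indeed, $e\otimes e$ is the union of $e$ and a circle, so it splits into two copies of $e$ labeled by $1$ and $x$; each differential has an identity component from the copy labeled $1$ (or from the initial term $e$) to the next copy labeled $x$, and these components cancel everything. Thus both $\cl(Z)$ and $\cl(Z\otimes e)$ are acyclic.

The functor
\[ \operatorname{Hom}(\one\oplus e,\,-)\cong\cl(-)\oplus\cl(-\otimes e) \]
identifies the additive category of dotted cobordisms with four endpoints with the category of finitely generated projective modules over Khovanov's arc algebra $\operatorname{End}(\one\oplus e)$. This is a symmetric Frobenius algebra \cite{Kh-functor}, so its projective modules are injective. Hence $Z$ corresponds to an acyclic complex of injective modules which is bounded below, and any such complex is contractible.

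Next, the annular closure of a crossingless $(2,2)$-tangle has either zero or two essential circles, so the only annular gradings which occur are $0$ and $\pm2$. Let $\Phi$ be the additive functor taking a tangle to the associated graded piece of its closure in annular grading $2$. Since $Z$ is contractible, $\Phi(Z)$ is acyclic. On the other hand, the closure of a crossingless tangle of the form $Y\otimes e$ has no essential circles, so $\Phi(Y\otimes e)=0$. Only the initial term $\one$ of $P$ contributes to $\Phi(Z)$, and so
\[ \Phi(Z)=\Phi(\br U). \]
It follows that $\AKh(\widehat U;\F)$ vanishes in annular grading $2$, and hence in grading $-2$. By the universal coefficient theorem the same holds over $\mathbb C$, so Theorem~\ref{thm:xz} places $\widehat U$ in a ball.

The same reasoning gives $\Phi(\br U\otimes T_\ell)=\Phi(\br U)[\ell]$, so the closure of $U\tau^\ell$ also lies in a ball $B\subset N$. A Dehn twist of $N$ along a meridional disk carries it to the closure of $U\tau^{\ell+2}$. The restriction of this twist to $B$ is an orientation-preserving embedding of a ball in $S^3$, so it is ambiently isotopic to the inclusion. This gives the required isotopy.
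\end{proof}

\begin{corollary}\label{cor:shorten}
Let $D$ be an oriented diagram satisfying the hypotheses of Theorem~\ref{thm:vanishing}. Then deleting two crossings from the first twist region gives a diagram of the same oriented link, and the remaining crossings keep their signs.
\end{corollary}

\begin{proof}
The part of $D$ outside the first disk is a $(2,2)$-tangle diagram $U$ such that $D$ is the closure of $U\tau^{\ell_1}$. The complex $\cl(\br U\otimes P)$ is homotopy equivalent to $C(P,T_{\ell_2},\dots,T_{\ell_m})$, which is acyclic by Theorem~\ref{thm:vanishing}. Now apply Proposition~\ref{prop:detect}. Deleting a full twist does not change the orientation of any other part of the diagram.
\end{proof}

\section{The proof of Theorem~\ref{thm:bound}}\label{sec:proof}

Among all diagrams of the oriented link $L$ with at most $k$ negative crossings, let $D$ have the fewest crossings, say $n$. It is connected because $L$ is non-split. By \eqref{eq:shift} and \eqref{eq:betti}, we have $H^r(D)=0$ for $r>h$ and $0\leq b_1(G(D))\leq b$. Also $h\geq0$, since $\Kh^0(L)\neq0$. We may assume that $n>0$.

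\subsection{The number of twist regions}

\begin{lemma}\label{lem:regions}
The crossings of $D$ can be partitioned into at most $3b$ twist regions lying in disjoint disks.
\end{lemma}

\begin{proof}
The diagram $D$ has no nugatory crossings, since removing one does not change the signs of the others. Draw each edge of $G(D)$ as an arc joining the two strands of the corresponding $0$-smoothing. If a circle of the all-$0$ resolution had exactly one arc endpoint on one of its sides, then a parallel circle on that side would exhibit a nugatory crossing. So $G(D)$ has no vertices of degree one, and at a vertex of degree two both arc endpoints lie on the same side of the circle. They belong to different arcs, since otherwise $D$ would have a single crossing, which would be nugatory. As $D$ is connected, the other side of the circle is a bigon face of $D$.

Divide the edges of $G(D)$ into maximal paths whose interior vertices have degree two, treating $G(D)$ as a single path if it is a cycle. Each path is a chain of crossings joined by bigons, and its all-$0$ resolution turns each bigon into a circle. It is therefore a copy of some $\tau^\ell$, and these copies lie in disjoint disks. If $G(D)$ is a cycle, there is one path and $b\geq1$. Otherwise the paths are the edges of a connected graph with the same first Betti number as $G(D)$ and with all vertices of degree at least three, so there are at most $3b-3$ of them.
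\end{proof}

\subsection{The lengths of the twist regions}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $\ell_1\leq\dots\leq\ell_t$ be the lengths of the regions in Lemma~\ref{lem:regions}, so that $t\leq3b$. Put
\[ a_r=\ell_1+\dots+\ell_r,\qquad M=h+3t+2, \]
with $a_0=0$. We claim that $\ell_{r+1}\leq a_r+M$ for $0\leq r<t$. If not, consider the last $m=t-r$ regions. There are $a_r$ crossings outside them, and each has length at least $a_r+h+3m+3$, so \eqref{eq:long} holds. Corollary~\ref{cor:shorten} then produces a diagram of $L$ with $n-2$ crossings, at most $k$ of them negative. This contradicts the choice of $D$.

It follows that $a_{r+1}+M\leq2(a_r+M)$ for each $r$, and therefore
\[ n=a_t\leq(2^t-1)M\leq8^b(h+9b+2). \qedhere \]
\end{proof}

\end{document}
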